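\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cJ{\mathcal{J}}
\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}
\def\tq{\tilde q}\def\fn{\mathfrak{n}}\def\fq{\mathfrak{q}}
\def\sN{\mathsf{N}}\def\sW{\mathsf{W}}\def\sD{\mathsf{D}}
\def\hf{\tfrac12}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}

\begin{document}

\title[Transversal structures, from the random lattice to the grid]{On the enumeration of transversal structures, from the random lattice to the regular grid}
\author{Claude}
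\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusy, Narmanli and Schaeffer estimated the number of transversal structures with a fixed weight $v$ per quadrangular face, up to an undetermined constant $c(v)$. We obtain an explicit asymptotic equivalent for the number of transversal structures with $n$ inner vertices and exactly $k$ quadrangular faces, over the whole range of $k$, from triangulations to regular grids. In particular we determine $c(v)$, and we describe the crossover between the random and the regular lattice, which occurs when $n-k$ has order $\sqrt n$. It also follows that the number of rectangular tilings with $s$ segments, crossings being allowed, is equivalent to $16\sqrt e\,(2s+6)!\,(2/\pi^2)^{2s+6}$.
\end{abstract}

\maketitle

\section{Introduction}

Transversal structures are the oriented planar maps dual to the tilings of a rectangle by rectangles. Inner vertices correspond to tiles, and quadrangular inner faces to \emph{crossings}, the points where four tiles meet. Let $t_{n,k}$ be the number of transversal structures with $n$ inner vertices and $k$ quadrangular inner faces, and let $t_n(v)=\sum_kt_{n,k}v^k$. A recurrence for these numbers was found by Conant and Michaels~\cite{CM}. Their asymptotic study is due to Fusy, Narmanli and Schaeffer~\cite{FNS}, who encode transversal structures by quadrant walks through the bijection of~\cite{KMSW}, and apply the estimates of~\cite{DW}. Writing $v=(1-3z)/z^2$ with $0<z\le1/3$, their Theorem~4.3 gives, for fixed $v\ge0$,
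\begin{equation}\label{eq:FNS}
t_n(v)\sim c(v)\,\big(z^2(1-z)\big)^{-n}\,n^{-1-\nu},\qquad \sin\frac{\pi}{2\nu}=\frac{z}{2(1-z)},
\end{equation}
for some $c(v)>0$. This estimate has since been used in the study of rectangulations~\cite{ACFF}, and to our knowledge it is the most precise one available.

The exponent $\nu$ is unbounded as $v\to\infty$. The model is accordingly proposed in~\cite{FNS} as an interpolation between a random lattice and the regular grid (see~\cite{KSW} for another such model). Since $v$ is fixed, however, \eqref{eq:FNS} does not reach the regime $k=n-o(n)$ where the grid appears. There it is only known that $t_{n,k}=e^{o(n)}$ \cite[Cor.~4.4]{FNS}.

\medskip
\noindent{\bf Overview of the results.}
Our main result, Theorem~\ref{thm:main}, is an asymptotic equivalent of $t_{n,k}$ for all $k$. The convenient size parameter is $s=n-k-1$, the number of maximal inner segments of the tiling. We write
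\[
R_{s,k}=t_{s+k+1,k},\qquad R_s(q)=\sum_kR_{s,k}q^k,\qquad d=\lfloor s^2/4\rfloor-k .
\]
The range of $k$ is $0\le k\le s^2/4$. For $k$ of order $s^2$, the answer involves
\begin{equation}\label{eq:A}
\cA(E)=\iint_{\RR^2}\frac{d\phi\,d\psi}{2\cosh\phi+2\cosh\psi-E}\quad(E<4),\qquad
\cD=4\cA'^2-\cA''(\cA-E\cA').
\end{equation}
If $k/s^2$ stays in a compact subset of $(0,1/4)$, and $(\lambda,E)$ is the solution of $k=\lambda^2\cA'$ and $2s=\lambda(\cA+E\cA')$, then
\begin{equation}\label{eq:cross}
R_{s,k}\sim\frac{8\pi^2}{\sqrt{\cD}}\;e^{\cA'+\frac38E(\cA+E\cA')}\;\lambda^{2s+5}\,e^{-\lambda(\cA-E\cA')}.
\end{equation}
Close to the grid, for $d=o(s^{3/2})$ and $x=d/(2s+d)$, we get
\begin{equation}\label{eq:grid}
R_{s,k}\sim\binom{2s+d-1}{d}\prod_{j\ge2}(1-x^j)^4\sum_{j\in\ZZ}x^{\lfloor s^2/4\rfloor-j(s-j)} .
\end{equation}
At the other end we recover~\eqref{eq:FNS}, with the value of $c(v)$ (Corollary~\ref{cor:c}).

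In Section~\ref{sec:walks} we express $F(u)=\sum_sR_s(q)u^s$ as a sum along an orbit on an elliptic curve. This combines the iterated kernel method~\cite{JPR,MR} with the uniformization of the kernel~\cite{FIM,KR}. The series $F$ diverges for $q\ge1$. In Section~\ref{sec:exact} we construct a function with asymptotic expansion $1+uF$, and compute its poles and its jump along the real axis. This gives in Section~\ref{sec:asympt} an equivalent of $R_s(q)$ that is uniform in $q$. In Section~\ref{sec:local} we extract coefficients by a local limit theorem.

Throughout, $C$ and $\delta$ are positive constants that may change from line to line.

\section{Tandem walks and the kernel curve}\label{sec:walks}

We first recall the encoding by walks, and then solve the associated equation as a formal series. For $q\ge0$, we define $z\le1/3$ and $u_c$ by
\[
q=(1-z)(1-3z),\qquad u_c=z^2(1-z).
\]

\subsection{Transversal structures as walks}
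A \emph{walk} starts at $(0,1)$, stays in $\mathbb N^2$, and is made of SE steps $(1,-1)$ and of face-steps. A \emph{face-step} is a move $(-1,1)$ followed by a possibly empty word in the letters $\sW=(-1,0)$, $\sN=(0,1)$ and $\sD=(-1,1)$. We use the following result of \cite[Sect.~2.4 and~3.3]{FNS}: \emph{the structures counted by $t_{n,k}$ are in bijection with the walks that end on the $x$-axis and have $n+1$ SE steps and $k$ letters $\sD$.} The face-steps other than the first correspond to the inner faces of the red poset, that is, to the vertical segments of the tiling.

Number the face-steps $0,\ldots,s_v$, and let $s_h$ be the number of letters $\sN$. Comparing ordinates gives $s_v+s_h=s$. A quarter-turn of the tiling preserves $k$ and exchanges $s_v$ and $s_h$. The sum of the two coordinates changes only at letters $\sN$ and $\sW$. Hence, if face-step $i$ has $k_i$ letters $\sD$,
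\begin{equation}\label{eq:defect}
s_h-k_i\ \ge\ \#\{\sN\text{ in face-steps}\ge i\}+\#\{\sW\text{ in face-steps}\le i\}.
\end{equation}
In particular $k_0=0$ and $k\le s_vs_h\le s^2/4$.

For $q<1$, consider the following Markov chain. Outside a face-step, it makes a SE step with probability $1-z$, and otherwise begins a face-step. Inside a face-step, it writes $\sW$, writes $\sN$ or ends the face-step, each with probability $z$, and otherwise writes $\sD$. A walk with parameters $s,k$ ending at $(i,0)$ is a prefix of the trajectory with probability
\begin{equation}\label{eq:chain}
(1-z)z^{1-i}u_c^{s+1}q^k\ \ge\ \tfrac23u_c^{s+1}q^k .
\end{equation}
For a given $s$ these events are disjoint.

\begin{claim}\label{cl:circle}
For $q<1$ we have $F(u_c)<\infty$. Moreover $F$ extends analytically to a neighbourhood of $\{|u|\le u_c\}\setminus\{u_c\}$, locally uniformly in $q\in[0,1)$.
\end{claim}
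\begin{proof}
From the $x$-axis the chain leaves the quadrant with probability $1-z$. So the expected number of visits to that axis before leaving is finite, and $F(u_c)<\infty$.

Cut walks into blocks after each SE step. The block formed by a face-step without letters and a SE step has weight $u$, and can be inserted at every cut. Removing these blocks gives a factor $1/(1-u)$ to each remaining one. Let $S(|u|)$ be the total mass of all blocks under the chain, with an extra factor $|u|/u_c$ per face-step and per letter $\sN$. The rearranged series converges absolutely when $S(|u|)-|u|<|1-u|$. We conclude since $S$ is increasing and continuous near $u_c$, with $S(u_c)=1$.
\end{proof}

\subsection{Iterating the kernel equation}
Fix $q>0$, and let $T(x,y)$ count walks by their endpoint, with weight $u$ per face-step and per $\sN$, and weight $q$ per $\sD$. Then $T(1,0)=1+uF$. Removing the last step gives, as in~\cite{FNS},
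\[
T(x,y)=y+\frac xy\big(T(x,y)-T(x,0)\big)+\frac{uy\,\big(T(x,y)-B(y)\big)}{x(1-uy)-1-qy},\qquad B(y)=T\Big(\frac{1+qy}{1-uy},y\Big).
\]
Put $\tq=q+u$, $g=1-\tq$ and $r=y/x-1$. The kernel vanishes when $(y-x)(x-1-qy-uxy)=uy^2$, that is, when
\begin{equation}\label{eq:curve}
1/x+uy=g-u-\tq r-u/r .
\end{equation}
On this curve we have $T(x,0)+r(B(y)-y)=y$.

Start from $(x_0,y_0)=(1,0)$. Let $(x_m,y_{m+1})$ be the second point of the curve with abscissa $x_m$, and $(x_{m+1},y_{m+1})$ the second point with ordinate $y_{m+1}$. These are rational functions of $u$, and at $u=0$ we have $y_{m+1}=x_m=1+\cdots+q^m$. Thus $\kappa_m=r(x_m,y_{m+1})/r(x_m,y_m)$ is $O(u)$. Eliminating $T(x_m,0)$ shows that $f_m=B(y_m)-y_m$ satisfies $f_m-x_m=\kappa_m(f_{m+1}-x_m)$. Since $f_0=T(1,0)$, we obtain the identity of formal series
\begin{equation}\label{eq:series}
uF(u)=\sum_{m\ge1}(x_m-x_{m-1})\,\kappa_0\cdots\kappa_{m-1}.
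\end{equation}

\subsection{Uniformization}
Consider the point $P_0=(0,0)$ on the curve
\begin{equation}\label{eq:tate}
Y^2+(1-q)XY+ugY=X^3+uX^2 .
\end{equation}
Up to scaling, this is Tate's normal form of an elliptic curve with a marked point. Its invariants (see~\cite{Sil}) are
\[
c_4=\big((1-q)^2+4u\big)^2-24(1-q)ug,\qquad \Delta=u^4g^2\big(q(1-q)^2+(2-18q)u-27u^2\big).
\]
For $q\neq1$, the last factor has the simple root $u_c$ and no other positive root. The division polynomials at $P_0$ are $\psi_2=ug$, $\psi_3=u^3g^2$, $\psi_4=u^6g^4$ and $\psi_5=-u^9g^6\tq$.

Identify the curve with $\mathbb C/\Lambda$ and $P_0$ with $\eta$. Let $h$ be such that $h\Lambda$ is the period lattice of~\eqref{eq:tate}. Let $\sigma$ be the Weierstrass function of $\Lambda$, and $[j]=\sigma(j\eta)$. From $\psi_j=(-1)^{j+1}h^{1-j^2}[j]/[1]^{j^2}$ we get
\begin{equation}\label{eq:param}
u=\frac{[1]^3[4]^2}{[2]^2[3]^3},\qquad g=\frac{[2]^3[4]}{[1][3]^3},\qquad \tq=-\frac{[1]^2[5]}{[3]^3}.
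\end{equation}

\begin{lemma}\label{lem:unif}
We have $x_m=x(4m\eta)$ and $\kappa_m=\kappa(4m\eta)$, where
\[
x(w)=\frac{[2][3]}{[1][4]}\,\frac{\sigma(w+\eta)\sigma(w+4\eta)}{\sigma(w+2\eta)\sigma(w+3\eta)},\qquad
\kappa(w)=\frac{\sigma(w+4\eta)^2\sigma(w+3\eta)\sigma(w-\eta)}{\sigma(w+\eta)^2\sigma(w+2\eta)\sigma(w+6\eta)} .
\]
The involution $\iota(w)=-5\eta-w$ preserves $x$ and inverts $\kappa$. The residue of $x$ at $-3\eta$ is $\pm1/(uh)$.
\end{lemma}
\begin{proof}
Put $y(w)=1/(u\,x(w-2\eta))$. By~\eqref{eq:param}, $y/x$ equals $1$ at $-\eta$ and $-2\eta$, and it vanishes at $0$. Therefore
\[
r(w)=\frac{[4]}{[2]}\,\frac{\sigma(w+\eta)\sigma(w+2\eta)}{\sigma(w-\eta)\sigma(w+4\eta)} .
\]
The map $w\mapsto-3\eta-w$ preserves $r$ and exchanges $1/x$ and $uy$. Considering poles, $1/x+uy$ is thus a linear combination of $r$, $1/r$ and $1$. Letting $w$ tend to $\eta$, $-\eta$ and $0$ gives the coefficients in~\eqref{eq:curve}. Finally, $(x(0),y(0))=(1,0)$, $y(\iota w)=y(w+4\eta)$ and $\kappa=(r\circ\iota)/r$. The residue is $[2]^2[3]/([1][4])=\pm\psi_2^2\psi_3/(h\psi_4)$.
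\end{proof}

We will often use the multiplicative model $\mathbb C^*/\fn^{\ZZ}$, in which $\sigma$ is replaced by $\theta(Z)=\prod_{j\ge0}(1-\fn^jZ)(1-\fn^{j+1}/Z)$. If $\pm\eta$ corresponds to $\fq$, then
\begin{equation}\label{eq:mult}
u=\fq\,\frac{\theta(\fq)^3\theta(\fq^4)^2}{\theta(\fq^2)^2\theta(\fq^3)^3},\qquad g=\frac{\theta(\fq^2)^3\theta(\fq^4)}{\theta(\fq)\theta(\fq^3)^3}.
\end{equation}

\subsection{The periods as functions of $u$}\label{sec:periods}
Let $q\ne1$. We scale $\Lambda=\omega\ZZ+L\ZZ$ so that $4\eta\equiv1$. More precisely, we take
\[
\eta=-N,\ \ L=4N+1\quad(q<1),\qquad\qquad \eta=N,\ \ L=4N-1\quad(q>1).
\]
We write $Q^w=e^{-2\pi iw/\omega}$ and $p=Q^N$. The branches of $N$ and $\omega$ are chosen as follows.

\smallskip\noindent\emph{Small $u$.}
Let $Q_*=Q$ if $q<1$, and $Q_*=1/Q$ if $q>1$. With $\fq=p$ and $\fn=p^4Q_*$, \eqref{eq:mult} reads
\begin{equation}\label{eq:small}
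u=p(1-Q_*)^2(1+\cdots),\qquad g=(1-Q_*)(1+\cdots),
\end{equation}
where the dots are analytic and $O(|p|+|pQ_*|)$. This defines $p$ and $Q$ as analytic functions at $u=0$, with $Q_*(0)=q$. We continue $N,\omega,h$ analytically from there, with $h(0)>0$. For $q>1$, the inversion is uniform in terms of $P=Q^{N-1}$ and $Q$, in a complex neighbourhood of $\{0\}\times[0,1]$. It gives
\begin{equation}\label{eq:smallP}
u=\frac{(q-1)^2}{q}\,P\,(1+O(P)),\qquad qQ=1+O\big(P(1-1/q)\big).
\end{equation}

\smallskip\noindent\emph{Positive $u$} (with $u<1-q$ if $q<1$).
On $(0,u_c)$, $N$ and $h$ are real and $\omega\in i\RR_+$. Also $N>1$, since $N=1$ would give $P_0$ order $3$ or $5$. At $u_c$ the curve acquires a node, distinct from $P_0$. As $1/5<N/L<1/3$, the period that becomes infinite cannot be $hL$. Hence $N,L,h$ are analytic at $u_c$, and $e^{2\pi i\omega/L}\sim\Delta/c_4^3$ is a local coordinate there. For $u>u_c$, $N$ is still real and larger than $1$, and the values of $\omega$ at $u\pm i0$ are
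\[
\omega_+=i\Omega-L/2,\qquad\omega_-=i\Omega+L/2,\qquad\Omega>0 .
\]
Put $b=e^{-\pi/(2\Omega)}$, and put $a=-b^{2N+1}$ if $q<1$ and $a=b^{2N}$ if $q>1$. Using the period $2i\Omega$, we may take $\fq=a$ and $\fn=-a^2/b$ in~\eqref{eq:mult}. For $(a,b)$ near $(0,1)$ this gives, with analytic error terms,
\begin{equation}\label{eq:ab}
u=\frac{(1-b)^2}{b}(1+O(a)),\qquad g=-a\,\frac{(1+b)^3(1-b^2)}{b^3}(1+O(a)).
\end{equation}

\smallskip\noindent\emph{Small $u$ and $1-q$.}
The point $4P_0$ has abscissa $\tq$. By continuity from $u=0$,
\begin{equation}\label{eq:h}
h=\tq^{-1/2}+O(|u|+|1-q|^2).
\end{equation}
The coefficients of~\eqref{eq:tate} are small, so all nonzero periods are large. We use the variables
\[
\lambda=\tq^{3/8}/\sqrt u,\qquad E=-\lambda\log\tq .
\]
After scaling, \eqref{eq:tate} depends analytically on $(E,1/\lambda)$. At $1/\lambda=0$ it becomes $Y^2+EXY+EY=X^3+X^2$, on which $P_0$ has order $4$. We call $\Lambda_E$ the period lattice of this limit curve. The point $u_c$ corresponds to $|E|=4+o(1)$. As $E\to0$, $P_0$ tends to the node, which forces $L/\Omega\to\infty$ and $a\to0$. Then~\eqref{eq:ab} can be inverted. In particular, $a$ and $\Omega/\lambda$ are analytic in $(E,1/\lambda)$ near $(-4,4)\times\{0\}$.

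For $E<0$ and $-1<w<N-1$, write $x=\lambda e^\phi$ and $r=-e^\psi/\lambda$. We have $x(w+1)/x(w)=(1+r(\iota w))/(1+r(w+1))$. Together with~\eqref{eq:curve}, this gives in the limit $\lambda\to\infty$
\begin{equation}\label{eq:limit}
\cosh\psi=\cosh\phi-E/2,\qquad \kappa=e^{-2\psi},\qquad \frac{dw}{\lambda}=\frac{d\phi}{2\sinh\psi}\qquad(\psi>0).
\end{equation}

\begin{claim}\label{cl:N}
There is $\delta_0>0$ such that $N'(u)<0$ for $q>1$ and $0<u<\delta_0(q-1)/q^2$. If in this range $\lambda\to\infty$ with $E$ bounded, then $dN/d\lambda\ge\delta$, and this derivative changes by a factor $1+o(1)$ when $\lambda$ does.
\end{claim}
\begin{proof}
For small $P$, use~\eqref{eq:smallP}. Otherwise $q$ is close to $1$ and $E$ is bounded. For $E$ in a compact subset of $(-\infty,0)$, \eqref{eq:limit} shows that the analytic function $N\log q$ tends to $\int_\RR|E|\,((2\cosh\phi+|E|)^2-4)^{-1/2}d\phi$. This integral has a positive derivative in $|E|$. For $E\to0$, \eqref{eq:ab} gives $dN/d\lambda\sim\hf\log(1/|E|)$.
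\end{proof}

Define the real number $\langle w\rangle$ by $w\in\langle w\rangle+\RR\omega$, so that $|Q^w|=|Q|^{\langle w\rangle}$. We will need the condition
\begin{equation}\tag{H}
\Im\omega>0,\qquad\langle N\rangle>1\ \text{ if }q<1,\qquad\langle N\rangle>3\ \text{ if }q>1 .
\end{equation}
It holds for small $u$. For $q<1$ it also holds on $(0,u_c)$ and in a slit neighbourhood of $u_c$, locally uniformly in $q\in[0,1)$.

\begin{lemma}\label{lem:disc}
Let $q$ be close to $1$, and let $\rho\asymp|1-q|^{9/8}$. Then \emph{(H)} holds in the disc $|u|\le\rho$ slit along $[u_c,\rho]$, banks included, and $N\in\ZZ+\omega\ZZ$ occurs only for $u>0$. On the circle $|u|=\rho$ we have, with $l=\log(1/\rho)$,
\[
1-|Q|\ge\delta\sqrt\rho/l^2,\qquad 1-|p|\asymp1/l,\qquad \langle N\rangle\le Cl/\sqrt\rho .
\]
\end{lemma}
\begin{proof}
The only zeros of $\Delta$ in the disc are $0$ and $u_c$, so $p$ and $Q$ are holomorphic in the slit disc. On the upper half-circle, \eqref{eq:ab} gives
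\begin{equation}\label{eq:arc}
\omega=i\Omega-\frac L2,\qquad\Omega=\frac{\pi+o(1)}{2\sqrt u},\qquad \frac{\pi N}{\Omega}=\log\frac{16\sqrt u}{|1-q|}+o(1).
\end{equation}
The errors are analytic for $|u|\asymp\rho$ and real for $u>0$, so their imaginary parts are $o(\arg u)$. The three estimates follow. So do the inequalities $|p|<|Q|^3$ and
\begin{equation}\label{eq:harm}
\Im N\le0\le\Im(\omega+N).
\end{equation}
For $u>0$, \eqref{eq:harm} holds because $N$ is real. For $u<0$, it holds because $p<0<Q<1$, so that $\Im N=-\hf\Im\omega$. The singularities of $N$ and $\omega$ at $0$ and $u_c$ are at most logarithmic. By the maximum principle, \eqref{eq:harm} holds strictly in the open upper half-disc. Hence $\Im\omega>0$ and $N\notin\ZZ+\omega\ZZ$ there. Since $N>3$ on the slit, the maximum principle for $p/Q^3$ completes the proof.
\end{proof}

\section{Exact counting results}\label{sec:exact}

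We now sum the series~\eqref{eq:series} and locate the singularities of the sum. Let $w_c=N/2$ if $q<1$, and $w_c=(3N-1)/2$ if $q>1$. Then $w_c-\hf$ is a fixed point of $\iota$ modulo $\Lambda$.

\subsection{Summing the series}

\begin{proposition}\label{prop:sum}
Under \emph{(H)}, the equation
\begin{equation}\label{eq:diff}
f(w)-x(w)=\kappa(w)\big(f(w+1)-x(w)\big)
\end{equation}
has a meromorphic solution that is $\omega$-periodic, symmetric about $w_c$, and holomorphic for $|\langle w-w_c\rangle|\le\hf$. For integers $0\le j\le\langle w_c\rangle+\hf$, the value $f(j)$ is a meromorphic function of $(p,Q)$, and
\begin{equation}\label{eq:crude}
\log|f(j)|\le C\,\frac{(1-|Q|)^{-1}+\langle N\rangle}{(1-|p|)^2}+C\log\frac1{|p|}+\max_{m\in\ZZ}\log^+\frac1{|1-Q^{m-N}|}.
\end{equation}
The last term is absent if $q<1$.
\end{proposition}
\begin{proof}
The zeros of $\kappa$ are $\alpha=-1,-1,\eta-1,\eta$. The four numbers $\beta=w_c-\hf-\alpha$ have sum $L$, and $\langle\beta\rangle$ and $\langle L/2-\beta\rangle$ are at least $\langle N\rangle/6$. Comparing divisors and values at $\zeta=0$, we get
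\begin{equation}\label{eq:kQ}
\kappa(w_c-\hf+\zeta)=Q^{-2\zeta}\prod_\beta\frac{\theta(Q^{\beta+\zeta})}{\theta(Q^{\beta-\zeta})},\qquad\fn=Q^L .
\end{equation}
The logarithm of the product is a Laurent series in $Q^\zeta$, odd in $\zeta$. Divide its $l$-th coefficient by $Q^{l/2}-Q^{-l/2}$. This gives an even $\omega$-periodic function $G$ such that the product equals $e^{G(\zeta+1/2)-G(\zeta-1/2)}$. With $f(w_c+\zeta)=e^{-G(\zeta)}\phi(\zeta)$, equation~\eqref{eq:diff} becomes
\[
Q^{-\zeta}\phi(\zeta+\hf)-Q^{\zeta}\phi(\zeta-\hf)=x(w_c-\hf+\zeta)\big(Q^{-\zeta}e^{G(\zeta+1/2)}-Q^{\zeta}e^{G(\zeta-1/2)}\big).
\]
The right-hand side is odd, so it has the form $\sum_{l\ge1}\gamma_l(Q^{-l\zeta}-Q^{l\zeta})$. By telescoping, an even solution is
\[
\phi(\zeta)=\sum_{i,j\ge0}\gamma_{i+j+1}\,Q^{\,ij+i(1/2+\zeta)+j(1/2-\zeta)} .
\]
It converges near the strip $|\langle\zeta\rangle|\le\hf$, on which $|\phi|\le\sum l|\gamma_l|$. Equation~\eqref{eq:diff} then extends $f$ to $\mathbb C$. Replacing $N$ by $N+\omega$ changes $Q^\zeta$ into $-Q^\zeta$ and $\gamma_l$ into $(-1)^{l-1}\gamma_l$. So $f$ depends only on $(p,Q)$.

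If $|Z|$ and $|\fn/Z|$ are at most $|p|^\delta$, then $|\log\theta(Z)|\le C(1-|p|)^{-2}$. Hence $|G|\le C(1-|Q|)^{-1}(1-|p|)^{-2}$ for $|\langle\zeta\rangle|\le\hf+\delta\langle N\rangle$, and Cauchy's estimate for $\gamma_l$ gives~\eqref{eq:crude} in the strip. From there $j$ is reached by $O(\langle N\rangle)$ applications of~\eqref{eq:diff}. In each of them, $\log|\kappa|\le C(1-|p|)^{-2}$ by~\eqref{eq:kQ}. Also $x(0)=1$, and $x(w)$ is proportional to
\begin{equation}\label{eq:xQ}
\theta(Q^{w+1})\theta(Q^{w+\eta})\big/\big(\theta(Q^{w+2\eta})\theta(Q^{w+1-\eta})\big).
\end{equation}
So $\log|x|$ is bounded by the right-hand side of~\eqref{eq:crude}, the last term coming from the pole $N-1$ when $q>1$.
\end{proof}

Iterating~\eqref{eq:diff}, we find
\begin{equation}\label{eq:iter}
f(0)=1+\sum_{m=1}^{M-1}(x_m-x_{m-1})\kappa_0\cdots\kappa_{m-1}+\kappa_0\cdots\kappa_{M-1}\big(f(M)-x_{M-1}\big).
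\end{equation}
Let $u\to0$ with $q$ fixed, along the contours $|P|=q^{-m-1/2}$ if $q>1$. Then~\eqref{eq:crude} gives $f(M)=O(|u|^{-C})$, with $C$ independent of $M$. Taking $M$ large and comparing with~\eqref{eq:series}, we obtain
\begin{equation}\label{eq:cauchy}
R_s(q)=\lim\frac1{2\pi i}\oint f(0)\,\frac{du}{u^{s+2}}
\end{equation}
as the contours shrink to $0$. For $q<1$ we simply have $f(0)=1+uF(u)$.

\subsection{Poles and jump along the real axis}
Let $u>0$, and assume (H). The interval $\mathcal I=[w_c-\hf-\frac L2,\,w_c-\hf]$ joins two fixed points of $\iota$. It contains the four zeros of $\kappa$ and no pole of $\kappa$. As $\kappa$ has degree $4$, it equals $1$ only at the fixed points of $\iota$. On $\mathcal I$, the function $x$ has the single pole $\eta-1$. It is increasing elsewhere, since $x(-1)=0$ and $x(0)=1$. Its residue is therefore $-1/(uh)$.

For $q>1$, \eqref{eq:iter} shows that $f(0)$ has a pole when $N(u)$ is an integer. If $N'(u)<0$, this pole is simple, with residue
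\begin{equation}\label{eq:res}
-\frac{\cP}{uh\,|N'(u)|},\qquad\text{where }\ \cP=\kappa_0\kappa_1\cdots\kappa_{N-2}.
\end{equation}

For $u>u_c$, the variable $Z=b^{2w}$ turns Lemma~\ref{lem:unif} into
\begin{equation}\label{eq:kb}
\kappa=\frac{\theta(b^2Z)^2\,\theta(-abZ)\,\theta(-aZ/b)}{\theta(-bZ)\,\theta(-b^3Z)\,\theta(aZ)^2},\qquad\fn=-a^2/b .
\end{equation}
For $|a|/b^2<|Z|<1/b$, each factor can be expanded by $\log\theta(Z)=-\sum_{j\neq0}Z^j/(j(1-\fn^j))$. So the equation $\Pi(w+1)=\kappa(w)\Pi(w)$ has the $2i\Omega$-periodic solution
\begin{equation}\label{eq:Pi}
\exp\sum_{j\ne0}\frac{(b^{2j}-a^j)\big(2-(-b)^j-(-b)^{-j}\big)}{j(1-\fn^j)(1-b^{2j})}\,Z^j,\qquad |a|<|Z|<1/b .
\end{equation}
We define $\cP$ as the ratio of its values at $Z_*=a/b^2$ and at $1$. Grouping $j$ with $-j$ gives
\begin{equation}\label{eq:P}
\log\cP=\sum_{j\ge1}\frac{(-b)^j\,(1-(-b)^j)^2\,(1-Z_*^j)^2}{j\,(1+(-b)^j)\,\big(1-(-b^3Z_*^2)^j\big)} .
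\end{equation}
This agrees with~\eqref{eq:res} when both definitions apply.

Now let $\Pi$ denote the $2i\Omega$-periodic solution that has no zero or pole in the strip $|\Re(w-w_c)|\le\hf$. It is unique up to a factor, and symmetric about $w_c$. For $q<1$ it is~\eqref{eq:Pi}. For $q>1$ it is built by the same Fourier expansion on the line $\Re w=w_c-\hf$. Indeed, this line is separated from the previous annulus by two zeros and a double pole of $\kappa$, so $\log\kappa$ is still periodic on it. Let $f_\pm$ be the solutions of Proposition~\ref{prop:sum} at $u\pm i0$.

\begin{proposition}\label{prop:jump}
If $\Omega$ is large enough, then, with an absolute implied constant,
\[
\frac{f_+(0)-f_-(0)}{2\pi i}=\frac1{uh}\,\frac{\Pi(\eta-1+\omega_-)}{\Pi(0)}\,\big(1+O(e^{-\pi\Omega})\big).
\]
For $q<1$, the ratio of the two values of $\Pi$ is $\cP$.
\end{proposition}
\begin{proof}
Put $\varepsilon=e^{-\pi\Omega}$ and $A=\Pi(\eta-1+\omega_-)/(uh)$. In this proof we regard $f_\pm$ and $\Pi$ as even functions of $\zeta=w-w_c$. Their poles, and the zeros of $\Pi$, lie on the lines $\Im\zeta\in\Omega\ZZ$. The following three functions are $1$-periodic:
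\[
\cJ(\zeta)=\frac{\Pi(\zeta-\omega_-)}{\Pi(\zeta)},\qquad U(\zeta)=\big(f_+(\zeta-\tfrac L2)-f_+(\zeta+\tfrac L2)\big)\Pi(\zeta+i\Omega),\qquad W=(f_+-f_-)\Pi .
\]
Moreover $U$ is odd and $W$ is even. From $f_\pm(\omega_\pm-\zeta)=f_\pm(\zeta)$ we get
\begin{equation}\label{eq:sym}
U(\omega_+-\zeta)=-\cJ(i\Omega-\zeta)\,U(\zeta),\qquad W(\zeta)-\frac{W(\omega_--\zeta)}{\cJ(\zeta)}=U(i\Omega-\zeta).
\end{equation}
We estimate $\cJ$, $U$ and $W$ in turn on the line $\Im\zeta=\Omega/2$. Norms are $L^2$ norms over one period of this line.

By the recurrence for $\Pi$, the four zeros of $\kappa$ in $\mathcal I$ give $\cJ$ four real zeros per period, and $\cJ$ has no real pole. Since $\cJ(\omega_--\zeta)=1/\cJ(\zeta)$, it has four poles per period at height $\Omega$. It has periods $1$ and $2i\Omega$, and $\cJ(\omega_-/2)=1$. Writing it as a quotient of theta functions gives, on our line,
\[
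\cJ(\zeta)=e^{-4\pi i(\zeta-\omega_-/2)}(1+O(\varepsilon)).
\]

At $w=\eta-1$ we have $\kappa=0$, so by~\eqref{eq:diff} $f_+$ has there the same polar part as $x$. This pole and its translates to the left are the only poles of $f_+$ on $\mathcal I$. Hence, for some real $\zeta_1$, the odd function
\[
U(\zeta)+\pi A\big(\cot\pi(\zeta-\zeta_1)+\cot\pi(\zeta+\zeta_1)\big)
\]
is holomorphic for $|\Im\zeta|<\Omega$. For an odd or even periodic function holomorphic in this strip, the Fourier term of frequency $j>0$ is, on our line, $\varepsilon^{2j}$ times as large as that of frequency $-j$. So the part of $U$ with nonnegative frequencies is $2\pi iA+O(\varepsilon|A|+\varepsilon\|U\|)$. Put $J=e^{2\pi i(\zeta-\omega_+/2)}$. By~\eqref{eq:sym}, $JU$ is antisymmetric under $J\mapsto1/J$, up to $O(\varepsilon\|U\|)$. It follows that $U=2\pi iA(1-J^{-2})+O(\varepsilon|A|)$ in norm.

Finally, put $J=e^{2\pi i(\zeta-\omega_-/2)}$. The second relation of~\eqref{eq:sym} becomes
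\[
W(J)-J^2W(1/J)=2\pi iA(1-J^2)+O(\varepsilon|A|+\varepsilon\|W\|).
\]
The function $W$ is even and holomorphic for $|\Im\zeta|<\Omega$, so its positive frequencies contribute $O(\varepsilon\|W\|)$. Comparing nonpositive frequencies gives $W=2\pi iA+O(\varepsilon|A|)$ in norm. By evenness, this estimate then holds uniformly on the real axis. It remains to evaluate at $w=0$.
\end{proof}

These singularities suggest approximating $R_s(q)$ by
\begin{equation}\label{eq:approx}
\cR_s(q)=\int_{u_c}^{(1-q)/2}\frac{\cP\,du}{h\,u^{s+3}}\quad(q<1),\qquad\quad
\cR_s(q)=\sum_{u:\ N(u)\in\ZZ}\frac{\cP}{h\,|N'(u)|\,u^{s+3}}\quad(q>1),
\end{equation}
where the sum is over the range of Claim~\ref{cl:N}.

\section{Asymptotic counting results}\label{sec:asympt}

We estimate $\cP$, then $\cR_s(q)$, and then show that $R_s(q)\sim\cR_s(q)$.

\subsection{Estimates for the product $\cP$}
Integrating~\eqref{eq:A} in one variable gives
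\[
\cA(E)=\int_\RR\frac{\psi}{\sinh\psi}\,d\phi,\qquad\text{where }\cosh\psi=\cosh\phi-E/2.
\]
In particular $\cA(0)=\pi^2/2$ and $\cA'(0)=1/2$.

\begin{lemma}\label{lem:P1}
If $\lambda\to\infty$ and $E$ stays in a compact subset of $(-\infty,4)$, then $\cP\sim4\pi^2\lambda^3e^{-\lambda\cA(E)}$. For $q>1$ we assume here that $N$ is an integer.
\end{lemma}
\begin{proof}
First let $E$ stay in a compact subset of $(-\infty,0)$. Let $l(w)=\log|\vartheta_1(\pi w/L)|$, where $\vartheta_1$ is the odd Jacobi theta function of $\Lambda$, normalized so that it reduces to the sine at $u_c$. The function $l$ is even and $L$-periodic, and
\[
\log|\kappa(w)|=2l(w+1)+l(w+1-N)+l(w-N)-2l(w+N)-l(w+2N)-l(w+2N+1).
\]
On $[-1,N]$ this equals $\log|(w+1)^2(N-1-w)(N-w)|+\chi(w)$, where $\chi'=O(1/\lambda)$ and $\chi''=O(1/\lambda^2)$. From $\kappa_0=u/(q+2u)$ we get $\chi(-1)=-2\log(\lambda N)+o(1)$. The same holds for $\chi(N)$, because the limit of $\kappa$ is symmetric under $w\mapsto L/4-w$. We apply Stirling's formula to the first term and the midpoint rule to $\chi$. This gives
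\[
\log\cP=\log(4\pi^2\lambda^3)+\int_{-1}^{N-1/2}\log|\kappa|\,dw+o(1).
\]
Express this integral by a primitive of $l$, and substitute $N=(L+1)/4$. The terms in $l(L/4)$ and $l(L/2)$ cancel. What remains is
\[
4\int_0^{L/4}\big(l(w)-l(L/2-w)\big)\,dw+O(1/\lambda).
\]
The last integral depends only on $(\Lambda,L)$, and is homogeneous of degree $1$. By~\eqref{eq:limit}, the main term equals $-\cA(E)$ for the lattice $\Lambda_E$.

Putting the point $L/4$ in normal form gives $\Lambda=\hat\lambda\Lambda_{\hat E}$, with $\hat E$ and $\hat\lambda/\lambda$ analytic in $(E,1/\lambda)$. With $\hat u=u(1-g/4)$, the invariants of~\eqref{eq:tate} expand as
\[
c_4=g^4-16g^2\hat u+16\hat u^2+O(\lambda^{-6}),\qquad\Delta=\hat u^4g^2(g^2-16\hat u)+O(\lambda^{-14}).
\]
Hence $1/\hat\lambda=h\sqrt{\hat u}$ and $\hat E=g/\sqrt{\hat u}$, up to factors $1+O(\lambda^{-2})$. By~\eqref{eq:h}, this means that $\hat\lambda=\lambda+O(1/\lambda)$ and $\hat E=E+O(\lambda^{-2})$. The estimate follows in this case.

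Next let $E$ stay in a compact subset of $(-4,4)$, so that $|Z_*|\le1-\delta$. For $Z_*=0$, formula~\eqref{eq:P} and the classical estimate of Euler's product give
\[
\cP=\frac{(1+b)^2}{1-b}\prod_{j\ge1}\Big(\frac{1-b^{2j}}{1+b^{2j-1}}\Big)^4\sim\frac{4\pi^2}{t^3}e^{-\pi^2/(2t)},\qquad b=e^{-t}.
\]
After this case is subtracted from~\eqref{eq:P}, the terms decay geometrically. So $t$ times the difference is smooth in $t\ge0$ and analytic in $Z_*$. Therefore $\log\cP=\lambda G_0(E)+3\log\lambda+G_1(E)+o(1)$, with $G_0$ and $G_1$ analytic on $(-4,4)$. The first case determines these two functions on $(-4,0)$, and thus everywhere.
\end{proof}

For $q<1$ and $u$ near $u_c$, put $\tau=e^{-2\pi\Omega/L}$. By Section~\ref{sec:periods}, $\log(u/u_c)$, $(1-q)L$ and $h$ are analytic functions of $(\tau,q)$ near $\{0\}\times[0,1]$. At $u_c$ we have $c_4=z^4(2-z)^2(2-3z)^2=(2\pi/(hL))^4$, and~\eqref{eq:param} becomes trigonometric. Using also $\tau\sim|\Delta|/c_4^3$, we find, with $\nu$ as in~\eqref{eq:FNS},
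\begin{equation}\label{eq:crit}
L(u_c)=\nu,\qquad\frac1{h(u_c)}=\frac{\nu z\sqrt{(2-z)(2-3z)}}{2\pi},\qquad\frac{\tau}{\log(u/u_c)}\to\beta_0=\frac{2(1-z)^5}{(2-z)^2(2-3z)^3}.
\end{equation}
Define
\begin{gather*}
H_0(x)=\frac{\sinh^2x\,\sinh^2\frac{(L-3)x}2}{\cosh x\,\sinh Lx},\qquad H_1(x)=\frac{\cosh^2x\,\cosh^2\frac{(L-3)x}2}{\sinh x\,\cosh Lx},\\
I(L)=2\int_0^\infty\Big(\frac1x+H_0(x)-H_1(x)\Big)\frac{dx}x .
\end{gather*}

\begin{lemma}\label{lem:P2}
For $q<1$ and $\tau\le\hf$ we have $\log\cP=L\log\tau+I(L)+O(L\sqrt\tau)$ and $I(L)=O(L)$. Both bounds persist after applying $\tau\partial_\tau$ and $L\partial_L$ a bounded number of times.
\end{lemma}
\begin{proof}
With $\xi_j=j\pi/(4\Omega)$, formula~\eqref{eq:P} reads
\[
\log\cP=\frac\pi\Omega\sum_{j\text{ even}}\frac{H_0(\xi_j)}{\xi_j}+\frac\pi\Omega\sum_{j\text{ odd}}\Big(\frac1{\xi_j^2}-\frac{H_1(\xi_j)}{\xi_j}\Big)-2\pi\Omega ,
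\]
and $-2\pi\Omega=L\log\tau$. The two summands are even functions of $x=\xi_j$. Their poles are imaginary, of modulus at least $\pi/(2L)$. Apply Poisson summation. The zero frequency gives $I(L)$. For the positive frequencies, move the line of integration to $\Im X=\pi/4+|\Re X|/2$, where $X=Lx$, and proceed symmetrically for the negative ones. On this contour the summands are $O(L^2/|X|^2)$, uniformly in $L\ge5$. So are their $L\partial_L$-derivatives at fixed $X$. All the bounds follow.
\end{proof}

By these two lemmas and compactness, $\cP/h$ is bounded on the range of integration in~\eqref{eq:approx}, uniformly in $q<1$.

\subsection{Estimates for $\cR_s(q)$}\label{sec:regimes}
Let $s\to\infty$, with $q=q_s$. Passing to subsequences, we may assume that $q$ has a limit in $[0,\infty]$, and that $s(1-q)$ tends to $+\infty$ (\emph{regime I}), to a finite limit (\emph{regime II}) or to $-\infty$ (\emph{regime III}). Put
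\[
\ell=\min\big(s,\max(1,1/|\log q|)\big),\qquad V_0=s\,\ell^2\min(q,1/q).
\]
When $V_0\to\infty$, we will find $\bar k$ and $V$ such that
\begin{equation}\label{eq:gauss}
\log\frac{\cR_s(qe^{\xi})}{\cR_s(q)}=\bar k\xi+\hf V\xi^2+o(1)\qquad\text{for }\xi=O(V_0^{-1/2}).
\end{equation}

\begin{proposition}[Regime I]\label{prop:I}
We have $\cR_s(q)=u_c^{-s}e^{o(s)}$. If $V_0\to\infty$, then~\eqref{eq:gauss} holds with
\[
\bar k\sim s\,\frac{1-3z}{2z},\qquad V=s\,\frac{(1-z)(1-3z)}{4z^2(2-3z)} .
\]
Moreover $\cR_s(x/s)/\cR_s(0)\to e^{9x/4}$ for $x\ge0$. Finally, locally uniformly in $q\in[0,1)$,
\begin{equation}\label{eq:fixedq}
\cR_s(q)\sim\frac{\Gamma(\nu+1)\,e^{I(\nu)}\beta_0^{\nu}}{h(u_c)}\,u_c^{-s-2}s^{-\nu-1}.
\end{equation}
\end{proposition}
\begin{proof}
Fix a small $\tau_0$. The part of the integral beyond $\tau=\tau_0$ contributes $O(e^{-\delta s})$ to $u_c^{s+2}\cR_s(q)$. Put $t=\log\tau$ and $\Phi(t,q)=t+\log\cP-s\log(u/u_c)$. The remaining part is the integral of $e^\Phi dt$ against a positive continuous function of $(\tau,q)$. With $D=(1-q)\partial_q$, Lemma~\ref{lem:P2} gives
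\begin{gather*}
\partial_t\Phi=L+1-s\tau/\beta_0+O(s\tau^2+L\sqrt\tau),\qquad\partial_t^2\Phi=-s\tau/\beta_0+O(s\tau^2+L\sqrt\tau),\\
D\partial_t\Phi=O(s\tau+L),\qquad |D\Phi|+|D^2\Phi|=O(s\tau+L|t|).
\end{gather*}
Here $L\asymp\ell=o(s)$. So $\Phi$ is unimodal, with its maximum at $\tau_*=e^{t_*}\asymp L/s$, and the integral concentrates on $|t-t_*|=O(L^{-1/2})$. This gives the first assertion. For bounded $L$ we get a Gamma integral, and hence~\eqref{eq:fixedq}.

Now let $q'-q=O((1-q)/\sqrt s)$. Then $\Phi(t,q')-\Phi(t,q)$ differs from its value at $t_*$ by $O\big(s^{-1/2}(L|t-t_*|+s|\tau-\tau_*|)\big)$. This is $o(1)$ in the concentration window, and is dominated by the decay of $\Phi$ outside it. The value at $t_*$ is $(q'-q)\partial_q\Phi(t_*,q)+o(1)$, where $D\Phi(t_*,q)=o(s)$. The remaining assertions therefore follow from the Taylor expansion of $-s\log u_c$.
\end{proof}

\begin{proposition}[Regime III]\label{prop:III}
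We have
\begin{equation}\label{eq:III}
\cR_s(q)\sim(1-1/q)^{-2s}\prod_{i\ge2}(1-q^{-i})^4\sum_{|j-s/2|\le s/4}q^{j(s-j)}e^{\epsilon(j,q)},\qquad\epsilon(j,q)=O(s\,q^{-s/8}).
\end{equation}
If $V_0\to\infty$, then~\eqref{eq:gauss} holds with $s^2/4-\bar k\sim2s/(q-1)$ and $V=2sq/(q-1)^2$.
\end{proposition}
\begin{proof}
Consider the term $N=m+1$ of~\eqref{eq:approx}, and assume that $\mu=m\log q$ exceeds a large constant. By~\eqref{eq:smallP}, the equation $P=Q^m$ has a unique small solution $P=e^{-\mu}(1+O(\mu e^{-\mu}))$. Formula~\eqref{eq:kQ} can be written as
\[
\kappa(w)=P\,\frac{\theta(Q^{w+1})^2\,\theta(Q^{m-w})\,\theta(Q^{m+1-w})}{\theta(Q^{m+1+w})^2\,\theta(Q^{2m-w})\,\theta(Q^{2m+1-w})} .
\]
Together with~\eqref{eq:xQ} and~\eqref{eq:smallP}, this gives
\[
\cP=\frac{P^m}{1-Q}\prod_{i\ge1}(1-Q^i)^4\;e^{O(P/(1-Q))},\qquad\frac1{u^2h|N'|}=\frac{1+O(\mu P)}{P(1-Q)} .
\]
So the term is the summand of index $j=m-1$ in~\eqref{eq:III}, with $\epsilon=O((s+m)e^{-\mu/2})$. This step is valid for all $q>1$.

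The function $\epsilon$ is analytic, with the same bound, when $m$ and $\log q$ move in complex discs of radii $\delta m$ and $\delta/\ell$. Each derivative in $j$ or in $\log q$ thus costs a factor $O(1/m)$ or $O(\ell)$ respectively. Since $s\log q\to\infty$, the terms with $\mu$ large and $|j-s/2|>s/4$ are negligible. The terms with bounded $\mu$ contribute at most $(C\ell)^{2s}$, by Lemma~\ref{lem:P1} and Claim~\ref{cl:N}. This proves~\eqref{eq:III}.

In the remaining range, the exponent has second derivative $-(2+o(1))\log q$ in $j$, and its maximum is at some $j_*=s/2+o(\ell)$. The sum concentrates on $|j-j_*|=O(\sqrt\ell)$. When $\log q$ moves by $\xi$, the change in the exponent is constant over this window, up to $O(\ell^{3/2}\xi)=o(1)$. It is also linear in $\xi$ up to $o(1)$, and the same is true for the logarithm of the infinite product. The quadratic term in~\eqref{eq:gauss}, and the leading term of $s^2/4-\bar k$, thus come from $(1-1/q)^{-2s}$.
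\end{proof}

For regime II, put $\mathcal M(E)=E(\cA+E\cA')$ and $\cB=\mathcal M'$. The image of Lebesgue measure under $S=2\cosh\phi+2\cosh\psi$ is $\varrho(S)\,dS/S$. Here $\varrho$ vanishes below $4$, and above $4$ it is $8$ times the complete elliptic integral of the first kind with modulus $\sqrt{1-16/S^2}$. Thus
\[
\mathcal M(E)=\int_4^\infty\frac{E\,\varrho(S)\,dS}{(S-E)^2},\qquad\text{and}\qquad\mathcal M(E)=-\int_0^\infty\frac{\varrho(|E|x)\,dx}{(1+x)^2}\quad\text{for }E<0.
\]
Since $\varrho$ is nondecreasing and unbounded, $\cB>0$ and $\mathcal M$ maps $(-\infty,4)$ onto $\RR$.

\begin{proposition}[Regime II]\label{prop:II}
Let $q=e^{-t}$. Define $E$ by $\mathcal M(E)=2st$, and put $\lambda=2s/(\cA+E\cA')$. Then
\begin{equation}\label{eq:II}
\cR_s(q)\sim8\pi^2e^{\cA'+3st/4}\sqrt{2\pi\lambda/\cB}\;\lambda^{2s+6}e^{-\lambda\cA}.
\end{equation}
Moreover~\eqref{eq:gauss} holds with $\bar k=\lambda^2\cA'$ and $V=\lambda^3\cD/\cB$.
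\end{proposition}
\begin{proof}
Here $\lambda$ and $E$ first denote the variables of Section~\ref{sec:periods}. Consider the range where $\lambda\asymp s$ and $E$ is in a compact subset of $(-\infty,4)$. There $E=\lambda t-1/\lambda+O(s^{-2})$, $u^{-s}\sim\lambda^{2s}e^{3st/4}$ and $h\to1$. For $q>1$, Claim~\ref{cl:N} shows that the sum in~\eqref{eq:approx} is a Riemann sum with mesh $O(1)$ in $\lambda$. By Lemma~\ref{lem:P1}, this range contributes in both cases
\[
(1+o(1))\,8\pi^2e^{3st/4}\int\lambda^{2s+6}e^{\cA'(\lambda t)-\lambda\cA(\lambda t)}\,d\lambda .
\]
Since $\cB>0$, the function $2s\log\lambda-\lambda\cA(\lambda t)$ has a unique maximum, which is nondegenerate. Laplace's method gives~\eqref{eq:II}.

If the range is chosen large enough, the rest contributes at most $(\varepsilon s)^{2s}$, for any given $\varepsilon>0$. This follows from Lemma~\ref{lem:P1} when $\lambda/s$ is small or large, and from Lemma~\ref{lem:P2} when $E$ is near $4$. For $E$ large and negative, it follows from the estimate of the individual terms in the previous proof.

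Finally, the logarithm of~\eqref{eq:II} has the form $s\,G_0(st)+G_1(st)$ plus a function of $s$, with $G_0$ and $G_1$ analytic. Two differentiations give $\bar k$ and $V$.
\end{proof}

\subsection{Transversal structures with weighted crossings}

\begin{theorem}\label{thm:weighted}
As $s\to\infty$, we have $R_s(q)\sim\cR_s(q)$, uniformly over all $q\ge0$ with $|q-1|\ge s^{-7/4}$. In regime II, the equivalent~\eqref{eq:II} holds for $R_s(q)$ without this restriction.
\end{theorem}

For $q>1$ we first have to control the slit, which does not appear in~\eqref{eq:approx}.

\begin{lemma}\label{lem:slit}
Let $q>1$ be close to $1$, and let $M$ be an integer nearest to $w_c$. As $u\uparrow u_c$, we have $f(M)=O(|\log(u_c-u)|)$. As $q\to1$, uniformly for $u_c<u\le\rho$,
\[
|f_+(0)-f_-(0)|\le\exp\big(-(2+o(1))\lambda\cA(E)\big).
\]
\end{lemma}
\begin{proof}
Let $G$ be holomorphic and of polynomial growth in a vertical strip, and put $H(\zeta)=G(\zeta+\hf)-G(\zeta-\hf)$. By the residue theorem,
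\begin{equation}\label{eq:sech}
G'(\zeta)=\int_\RR H(\zeta+it)\,\frac{\pi\,dt}{2\cosh^2\pi t}.
\end{equation}
By symmetry, $\kappa(w_c-\hf+it)=e^{i\vartheta(t)}$, with $\vartheta$ real and odd. We have $\vartheta'(0)>0$, since $\kappa<1$ inside $\mathcal I$. Moreover, $\vartheta\in2\pi\ZZ$ only at the fixed points of $\iota$. Near this vertical line, $\kappa$ varies on the scale $\lambda$, so that $\kappa'/\kappa=O(1)$.

For $u<u_c$, formula~\eqref{eq:kQ} then shows that $\vartheta>0$ on $\RR_+$. The function $\Pi_0(\zeta)=Q^{-\zeta^2}e^{G(\zeta)}$, with $G$ from the proof of Proposition~\ref{prop:sum}, solves the homogeneous recurrence. By~\eqref{eq:sech} applied to $\log\Pi_0$, the modulus $|\Pi_0(it)|$ decreases with $|t|$. It is also a Gaussian function times an $|\omega|$-periodic one, so its integral is $O(|\omega\,\Pi_0(0)|)$. Now apply~\eqref{eq:sech} to $\Pi_0f$, which vanishes at $\pm i\infty$ and whose difference is $x$ times that of $\Pi_0$. Integrating gives $f(M)=O(|\omega|)$, which is the first assertion.

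For $u>u_c$, the function $\vartheta$ is $2\Omega$-periodic, with $0<\vartheta<2\pi$ on $(0,\Omega)$. Now~\eqref{eq:sech} shows that $\Pi'/\Pi=O(1)$ near the line $\Re w=w_c$, and that $|\Pi(w_c+i\Omega)|\le C|\Pi(w_c)|$. Let $w'\in N+\ZZ$ be nearest to $w_c-L/2$. Then
\[
\Big|\frac{\Pi(N-1+\omega_-)}{\Pi(0)}\Big|\le C\prod_{0\le j<M}|\kappa(j)|\prod_{0\le j<N-1-w'}|\kappa(w'+j)| .
\]
All these points lie in $\mathcal I$. There $0\le\kappa\le1$, except between the zeros $N-1$ and $N$, where $\kappa=o(1)$. In each of the two products, the points of $(-1,N-1)$ contribute at most $e^{-(1+o(1))\lambda\cA(E)}$, by~\eqref{eq:limit}. If $E\to0$ we use~\eqref{eq:kb} instead: at distance $\lambda t$ from either end, $\kappa\to\tanh^2t$, and $2\int_0^\infty\log\tanh^2t\,dt=-\cA(0)$. Proposition~\ref{prop:jump} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By continuity we may assume $q>0$. We expand the contour in~\eqref{eq:cauchy}.

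We first check that the point $u_c$ gives no contribution of its own, apart from the pole~\eqref{eq:res} if $q>1$ and $N(u_c)\in\ZZ$. Fix $q$, and subtract from $f(0)$ this pole and the Cauchy transform of its jump, which is bounded. The result is holomorphic in a punctured disc around $u_c$. It is $O(\exp(C|\log|u-u_c||^3))$, by~\eqref{eq:crude}, which remains valid across the two banks. On the ray $u<u_c$ it grows at most logarithmically, by Claim~\ref{cl:circle} or Lemma~\ref{lem:slit}. By the Phragm\'en--Lindel\"of principle, the singularity is removable.

\emph{If $\lim q<1$}, Claim~\ref{cl:circle} and Proposition~\ref{prop:sum} let us reach the circle $|u|=(1+\delta)u_c$, on which $f(0)$ is bounded. The slit contributes $(1+o(1))\cR_s(q)$ by Proposition~\ref{prop:jump}, since the integral concentrates where $\Omega\to\infty$. The circle is negligible by Proposition~\ref{prop:I}.

\emph{If $\lim q>1$}, we stop at $|P|=q^{-m_0-1/2}$, for a large fixed $m_0$. By~\eqref{eq:smallP}, the poles crossed are the real poles~\eqref{eq:res}. The last contour, and the terms of $\cR_s(q)$ beyond it, contribute $q^{O(s)}$. This is negligible by~\eqref{eq:III}.

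\emph{If $q\to1$}, we stop at the circle $|u|=\rho$ of Lemma~\ref{lem:disc}. For $q>1$ we choose $N(\rho)\in\hf+\ZZ$. By~\eqref{eq:arc}, $N$ then stays at distance at least $\delta$ from $\ZZ+\omega\ZZ$ on the circle. We have $\rho\ge\delta s^{-63/32}$, so~\eqref{eq:crude} gives $\log|f(0)|\le C\rho^{-1/2}\log^4(1/\rho)=o(s)$ there. The circle, and the part of $\cR_s(q)$ beyond it, thus contribute at most $\rho^{-s}e^{o(s)}$. This is negligible, because $\cR_s(q)\ge(\delta\ell)^{2s}$ and $\rho\ell^2\to\infty$.

For $q<1$, the slit gives $(1+o(1))\cR_s(q)$, as $\Omega\to\infty$ uniformly on it. For $q>1$, the poles give $(1+o(1))\cR_s(q)$, and Lemma~\ref{lem:slit} shows that the slit is negligible. Indeed, in regime II the additional factor $e^{-\lambda\cA}$ is exponentially small for $\lambda\ge\varepsilon s$, and smaller $\lambda$ do not contribute. In regime III the slit contributes at most $(C\ell)^{2s}$.

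Finally, $\log R_s(e^{-t})$ is convex in $t$, while the logarithm of~\eqref{eq:II} is affine up to $o(1)$ for $t=O(s^{-7/4})$. The equivalent therefore extends across the excluded interval.
\end{proof}

\section{Counting by vertices and quadrangular faces}\label{sec:local}

Let $K$ be the random variable with $\mathbb P(K=k)=R_{s,k}q^k/R_s(q)$. By Theorem~\ref{thm:weighted} and~\eqref{eq:gauss}, $K$ satisfies a central limit theorem. To make it local, we exhibit a sum of independent variables inside $K$, an idea that goes back at least to McDonald~\cite{McD}.

\subsection{A smoothing lemma}

\begin{lemma}\label{lem:smooth}
In each regime, the law of $K$ is a sum $\mu_1+\mu_2$ of positive measures, where
\[
|\hat\mu_1(\vartheta)|\le\exp\big(-\delta V_0\min(\vartheta^2,\ell^{-2})\big)\qquad(|\vartheta|\le\pi).
\]
In regimes I and II, $\mu_2$ has mass $O(e^{-\delta s})$. In regime III, it is supported on $[0,(\frac14-\delta)s^2]$.
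\end{lemma}
\begin{proof}
We work with walks. By the quarter-turn symmetry, we may give them the extra weight $2$, $1$ or $0$, according as $s_v>s_h$, $s_v=s_h$ or $s_v<s_h$. So we assume $s_v\ge s/2$.

\emph{Reduce} a walk by deleting, as long as possible, a final letter $\sD$ of a face-step together with a SE step that immediately follows it. Let $m_i$ be the abscissa at which face-step $i$ ends in the reduced walk. It is at least the corresponding abscissa in the original walk. The walks with a given reduction are obtained by inserting $j_i\in\{0,\ldots,m_i\}$ such pairs at each face-step $i$, and this does not change $s$. So, given the reduction, $K$ is a constant plus $\sum j_i$, where the $j_i$ are independent, with weights $q^{j_i}$.

Call a walk \emph{good} if $m_i\ge\varepsilon\ell$ for at least $s/4$ indices $i$, where $\varepsilon$ is a small constant. For such an index, the law of $j_i$ dominates $\delta\min(q,1/q)$ times the uniform law on $\lceil\varepsilon\ell\rceil+1$ consecutive integers. Its characteristic function thus has modulus at most $1-\delta\min(q,1/q)\min(\ell^2\vartheta^2,1)$. We let $\mu_1$ be the contribution of the good walks. In any other walk, at least $s/4$ face-steps end at abscissa less than $\varepsilon\ell$.

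In regime I we have $z\asymp1/\ell$. After such a face-step, with probability at least $\delta$, the chain makes at most $\ell$ SE steps and then begins a face-step with more than $2\ell$ letters $\sW$ or $\sD$. It then leaves the quadrant. By~\eqref{eq:chain}, the walks that are not good have total weight $O(u_c^{-s-1}e^{-\delta s})$. We compare this with Proposition~\ref{prop:I}.

In regime II, a walk is determined by the sequence of its letters $\sN,\sW$ and of the beginnings and ends of its face-steps, together with their abscissas. There are at most $2s+2$ such events, and the abscissas are at most $s+1$. Since $q^k\le C^s$, the walks that are not good have total weight at most $C^s\varepsilon^{s/4}s^{2s}$. On the other hand $R_s(q)\ge(\delta s)^{2s}$.

In regime III, suppose that $k=s^2/4-o(s^2)$. Then $s_v\sim s_h\sim s/2$, and the left-hand sides of~\eqref{eq:defect} have sum $o(s^2)$. Hence all but $o(s)$ face-steps have $k_i\ge s/4$ and contain no letter $\sN$ or $\sW$. If face-steps $i$ and $i+1$ are both of this kind, then $m_i\ge s/4$. So the walk is good.
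\end{proof}

\subsection{The main theorem and its consequences}
Every sequence of pairs $(s,k)$ with $s\to\infty$ has a subsequence that falls under one of the cases below. The theorem thus covers the whole range of $k$.

\begin{theorem}\label{thm:main}
Let $s\to\infty$ and $0\le k\le s^2/4$, and put $n=s+k+1$. If $\min(k,d)\to\infty$, then
\[
t_{n,k}\sim\frac1{\sqrt{2\pi V}}\ \inf_{|q-1|\ge s^{-7/4}}\frac{\cR_s(q)}{q^k},
\]
where $\cR_s$ is given by~\eqref{eq:approx}, and
\[
V=\begin{cases}\dfrac{k(k+s)(2k+3s)}{s(4k+3s)}&\text{if }k=o(s^2),\\[2mm]
\lambda^3\cD/\cB&\text{if }k/s^2\text{ stays in a compact subset of }(0,1/4),\\[1mm]
d+d^2/(2s)&\text{if }d=o(s^2).\end{cases}
\]
In the second case, $(\lambda,E)$ is as in~\eqref{eq:cross}, and the formula reduces to~\eqref{eq:cross}. For fixed $k$ we have $t_{n,k}\sim\cR_s(0)\,(9s/4)^k/k!$. For $d=o(s^{3/2})$, and in particular for fixed $d$, formula~\eqref{eq:grid} holds.
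\end{theorem}
\begin{proof}
By Theorem~\ref{thm:weighted} and Propositions~\ref{prop:I} and~\ref{prop:III}, we have for $x>0$
\[
R_s(x/s)\sim\cR_s(0)\,e^{9x/4},\qquad (x/s)^{\lfloor s^2/4\rfloor}R_s(s/x)\sim(1+\mathbf 1_{s\text{ odd}})\,e^{2x}.
\]
These are polynomials in $x$ with nonnegative coefficients, so the equivalents hold coefficientwise. This settles the cases of fixed $k$ and of fixed $d$.

Next let $q$ be in any of the regimes, with $V_0\to\infty$. By~\eqref{eq:gauss}, along any subsequence where $V/V_0$ converges, the moment generating function of $(K-\bar k)/\sqrt{V_0}$ tends to that of a centred Gaussian law. We therefore have convergence in law and convergence of the mean. By Lemma~\ref{lem:smooth}, the limit is not degenerate. In particular $\cD>0$ everywhere. It follows that in regime II the limit of $\bar k/s^2$ is strictly decreasing in $E$, and so lies in $(0,1/4)$. In regimes I and III this limit is $0$ and $1/4$ respectively.

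Now let $\min(k,d)\to\infty$, and choose $q$ to minimize $R_s(q)q^{-k}$. Then $\mathbb EK=k$, and $V_0\to\infty$ by the first paragraph. Hence $k=\bar k+o(\sqrt V)$. The three cases of the statement thus correspond to the three regimes, and the values of $V$ are equivalent to those of Section~\ref{sec:regimes}. This also shows that the system defining $(\lambda,E)$ has a unique solution.

Apply Fourier inversion to $\mu_1$. By Lemma~\ref{lem:smooth}, dominated convergence applies on $|\vartheta|\le1/\ell$, and the rest contributes $O(e^{-\delta V_0/\ell^2})=o(V_0^{-1/2})$. Also $\mu_2(\{k\})=o(V_0^{-1/2})$. Therefore $\mathbb P(K=k)\sim(2\pi V)^{-1/2}$. With Theorem~\ref{thm:weighted}, this is the general formula. The excluded interval does not affect the infimum, since its length is $o(V^{-1/2})$.

In regime II we substitute~\eqref{eq:II}, where $kt=\lambda E\cA'$ and $2st=\mathcal M(E)$, and obtain~\eqref{eq:cross}. If $d=o(s^{3/2})$, then $\ell=o(\sqrt s)$, and $\epsilon=o(1)$ in~\eqref{eq:III}. Moreover the infinite product, and the sum divided by $q^{\lfloor s^2/4\rfloor}$, change by a factor $1+o(1)$ when $\log q$ moves by $O(V^{-1/2})$. We may thus take $q=1+2s/d$, and Stirling's formula gives~\eqref{eq:grid}.
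\end{proof}

\begin{corollary}\label{cor:c}
For every $v\ge0$, the constant in~\eqref{eq:FNS} is
\[
c(v)=\frac{\nu\,\Gamma(\nu+1)\,e^{I(\nu)}\sqrt{(2-z)(2-3z)}}{2\pi z(1-z)}\left(\frac{(1-z)^6}{z(2-z)^2(2-3z)^3}\right)^{\nu}.
\]
\end{corollary}
\begin{proof}
For $v=0$, apply~\eqref{eq:fixedq} to $t_n(0)=R_{n-1}(0)$. For $v>0$, take $q=(1-z)(1-3z)$, so that $q=u_cv$. Then $u_c^{n-1}t_n(v)=\sum_sR_{s,k}u_c^sq^k$, where $k=n-1-s$. Put $s_0=2zn/(1-z)$. By~\eqref{eq:chain}, $R_{s,k}\le\frac32u_c(q')^{-s-1}q'^{-k}$ for every $q'\in(0,1)$. So the terms with $|s-s_0|>n^{3/5}$ are negligible. By Theorem~\ref{thm:main} and~\eqref{eq:fixedq}, each of the others is equivalent to
\[
\cR_s(q)\,u_c^s\,(2\pi V)^{-1/2}\exp\big(-(n-sn/s_0)^2/(2V)\big).
\]
Their sum is equivalent to $(s_0/n)\,\cR_{s_0}(q)\,u_c^{s_0}$. We conclude by~\eqref{eq:fixedq} and~\eqref{eq:crit}.
\end{proof}

\begin{remark}
Numerically, $c(0)\approx842$. The value $v=-1$ is outside the scope of the corollary, but provides a check. There every face type has weight $1$, so $t_n(-1)$ counts plane bipolar posets, or equivalently plane permutations~\cite{FNS}. Our formula gives $\nu=5$ and $c(-1)\approx94$, in agreement with the constant found in~\cite{BGRR}.\hfill$\triangle$
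\end{remark}

Taking $q=1$ in~\eqref{eq:II} and~\eqref{eq:gauss}, so that $E=0$ and $\lambda=4s/\pi^2$, we obtain a last consequence.

\begin{corollary}
The number of rectangular tilings with $s$ maximal inner segments, crossings being allowed, is equivalent to $16\sqrt e\,(2s+6)!\,(2/\pi^2)^{2s+6}$. In a uniformly random such tiling, the number of crossings is asymptotically normal, with mean equivalent to $8s^2/\pi^4$.
\end{corollary}

\section{Conclusion and open questions}

We have determined the asymptotic behaviour of $t_{n,k}$ for all $k$, constants included. The following questions remain.
\begin{itemize}
\item We have not prescribed the degrees of the outer vertices, whereas~\cite{FNS} also treats a fixed WE-type. How do our formulas depend on these degrees?
\item When $k/s^2$ tends to a limit in $(0,1/4)$, does a random tiling have a limit shape, and can it be read from~\eqref{eq:limit}?
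\item The fourth power in~\eqref{eq:grid} suggests one Euler product per corner of the grid. Is there a bijective explanation?
\item The polynomials $t_n(v)$ have only real roots for $n\le8$. Is this true for all $n$?
\end{itemize}

\end{document}
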